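\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\RCWA}{\mathrm{RCWA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Automorphisms and isomorphisms of\\ class transposition groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\openup 0.5\jot
\maketitle

\vspace{-10mm}
\begin{abstract}
Take two disjoint residue classes of integers and exchange them term by term. The involutions obtained in this way generate Kohl's simple group $\CT(\Z)$. For a set $P$ of odd primes, those whose moduli involve only primes in $P\cup\{2\}$ generate a simple subgroup $\CT_P(\Z)$. Kohl asked in 2010 whether the outer automorphism group of $\CT(\Z)$ has order $2$, and whether the groups $\CT_P(\Z)$ are pairwise non-isomorphic (Problems 17.57 and 17.60 of the Kourovka Notebook). We answer both questions affirmatively. More generally, we show that $\Out(\CT_P(\Z))$ has order $2$ for every nonempty $P$, and that every isomorphism between residue-class-wise affine groups containing $\CT(\Z)$ is conjugation by a residue-class-wise affine permutation. The proof includes an induction on maximal digits similar to one that was used to classify shuffle groups.
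\end{abstract}

\section{Introduction}

A simple way to permute the integers is to choose two disjoint residue classes and exchange their terms in order. For instance, one may exchange $2k$ with $4k+1$ for every integer $k$. Kohl \cite{Kohl2010} introduced the group generated by all such permutations in 2010 and proved that it is simple. He later showed that the Collatz conjecture is equivalent to a transitivity statement about one of its $3$-generated subgroups \cite{Kohl2017}. The present paper determines the automorphisms of this group.

\smallskip
Write $\N$ for the set of nonnegative integers and $[m]$ for $\{0,1,\ldots,m-1\}$. Maps act on the right and are composed from left to right. For $r\in[m]$, put $r(m)=r+m\Z$. If $r_1(m_1)$ and $r_2(m_2)$ are disjoint, then the \emph{class transposition} $\tau_{r_1(m_1),r_2(m_2)}$ interchanges
\begin{equation*}
r_1+km_1\quad\mbox{and}\quad r_2+km_2\quad\mbox{for all}~k\in\Z
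\end{equation*}
and fixes every other integer. For a set $P$ of odd primes, let $M_P$ be the set of positive integers with no prime divisor outside $P\cup\{2\}$. The group $\CT_P(\Z)$ is generated by the class transpositions with $m_1,m_2\in M_P$.

Let $R_P$ be the ring $\{z/m\mid z\in\Z,\ m\in M_P\}$, and let $A_P$ be the group of affine maps $x\mapsto ax+b$ with $a\in R_P^{\times}$ and $b\in R_P$. We denote by $\RCWA_P(\Z)$ the group of permutations $g$ of $\Z$ for which there is $m\in M_P$ such that $g$ agrees with an element of $A_P$ on each residue class modulo $m$. It contains $\CT_P(\Z)$ and the involution
\begin{equation*}
\iota\colon x\mapsto -x-1.
\end{equation*}
The subscript is omitted when $P$ consists of all odd primes. Thus $\CT(\Z)$ is Kohl's group, and $\RCWA(\Z)$ is the group of all \emph{residue-class-wise affine} permutations of $\Z$.

\smallskip
The groups $\CT_P(\Z)$ are all simple \cite{Kohl2010}, and $\CT_{\emptyset}(\Z)$ is Thompson's group $V$ (see \cite{Kohl2017}). Kohl contributed the following questions to the 2010 issue of the Kourovka Notebook \cite[Problems 17.57, 17.59 and 17.60]{KN}.
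\begin{prob}
\label{kohl}
\leavevmode
\begin{enumerate}[{\rm(a)}]
\item Is $\Out(\CT(\Z))$ the group of order $2$ generated by conjugation by $\iota$?
\item Is $\CT(\Z)$ the setwise stabilizer of $\N$ in $\RCWA(\Z)$?
\item Are the groups $\CT_P(\Z)$ pairwise non-isomorphic?
\end{enumerate}
\end{prob}

In 2025, M.~V.~Neshchadim and S.~M.~Neshchadim \cite{NN} studied the automorphism in (a) and its factorization into a shift and a reflection. In 2026, Iskra answered two other questions on class transpositions, concerning the orders of their products \cite{Iskra1} and the group generated by $\CT_{P_1}(\Z)$ and $\CT_{P_2}(\Z)$ \cite{Iskra2}. To our knowledge, (a) and (c) have remained open, and the automorphism group of $\CT_P(\Z)$ was known only for $P=\emptyset$. That case is due to Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO}. They described the automorphisms of $V$ by transducers, and the group $\Out(V)$ is infinite (see also \cite{Olukoya}). We show that a single odd prime removes all these exotic automorphisms.

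\begin{theorem}
\label{rigid}
Let $P$ and $Q$ be sets of odd primes with $P\ne\emptyset$, and let
\begin{equation*}
\CT_P(\Z)\le G\le\RCWA_P(\Z),\qquad \CT_Q(\Z)\le H\le\RCWA_Q(\Z).
\end{equation*}
If $\varphi\colon G\to H$ is an isomorphism, then $P=Q$ and there is a unique $h\in\RCWA_P(\Z)$ such that $g^{\varphi}=h^{-1}gh$ for all $g\in G$.
\end{theorem}

The next theorem collects the consequences. In particular, all three parts of Problem \ref{kohl} have an affirmative answer.

\begin{theorem}
\label{classification}
Let $P$ and $Q$ be sets of odd primes.
\begin{enumerate}
\item $\CT_P(\Z)$ is the setwise stabilizer of $\N$ in $\RCWA_P(\Z)$.
\item $\CT_P(\Z)\cong\CT_Q(\Z)$ if and only if $P=Q$.
\item If $P\ne\emptyset$, then $\Aut(\CT_P(\Z))\cong\CT_P(\Z)\rtimes\langle\iota\rangle$, acting by conjugation. Hence $\Out(\CT_P(\Z))$ has order $2$.
\item If $P\ne\emptyset$, then every automorphism of $\RCWA_P(\Z)$ is inner.
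\end{enumerate}
\end{theorem}

Our method shares the idea of a descent on digits with Zhang's proof \cite{Zhang} that the shuffle group on three piles of $n$ cards is $2$-transitive when $3\mid n$ and $n$ is not a power of $3$. He writes $n=3^st$ and records a card by base $3$ digits and a residue modulo $t$, so that the shuffle shifts the digits. A conjugate of a pile transposition moves a card by $\pm1$ unless the card is congruent to $2$ modulo $3$, and the obstruction is removed by induction on the number of digits equal to $2$. We use a similar induction for the map $x\mapsto x+1$, which does not belong to $\CT_P(\Z)$. This map acts as a class transposition unless the last base $p$ digit of $x$ is $p-1$, and we shift such digits away one at a time while keeping track of a residue modulo $t$ (Lemma \ref{descent}). The new point is to run the induction for two different primes and compare the outcomes. This shows that every isomorphism treats $x\mapsto x+1$ as if it were an element of the group.

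Some other ideas should also be credited. The plan of realizing an isomorphism by a homeomorphism and then proving that the homeomorphism is piecewise affine goes back to Brin \cite{Brin}. The use of two bases is in the spirit of Cobham's theorem \cite{Cobham} and of higher rank cocycle rigidity \cite{Schmidt}. Step 2 in Section 3 is akin to arguments on bounded orbit equivalence \cite{BT}, and to the rigidity theorems of Bruce and Li \cite{BL} for affine actions in which the translations are present from the start. Theorem \ref{classification}(1) is the easiest of our statements. It is close to the homological theory of topological full groups \cite{Matui,Li} and may be known to experts; we prove it directly because part (3) needs it. The only substantial result that we use without proof is Rubin's theorem.

\smallskip
Section 2 sets up the digit notation. Theorems \ref{rigid} and \ref{classification} are proved in Sections 3 and 4, respectively.

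\section{Preliminaries}

Fix a set $P$ of odd primes, and write $M$, $R$ and $A$ for $M_P$, $R_P$ and $A_P$. Let
\begin{equation*}
X=X_P=\prod_{p\in P\cup\{2\}}\Z_p,
\end{equation*}
where $\Z_p$ is the ring of $p$-adic integers, and let $x_p$ denote the $p$-component of $x\in X$. The ring $X$ is compact and Hausdorff, has no isolated points, and contains $\Z$ as a dense subring. For $m\in M$ we have $X/mX\cong\Z/m\Z$, and we write $x\equiv y\pmod m$ if $x-y\in mX$.

By a \emph{class} we mean a residue class $r(m)$ with $m\in M$, or its closure $r+mX$ when we work in $X$. The classes are compact and open, and they form a base of the topology of $X$. Hence a locally constant function on a compact open subset of $X$ depends only on the residue of its argument modulo some $n\in M$.

\smallskip
Let $K=K_P=\{x/m\mid x\in X,\ m\in M\}$, topologized so that $X$ is an open subgroup. Then $K$ is a locally compact ring containing $R$, its additive group is torsion-free, and
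\begin{equation}
\label{integers}
X\cap R=\Z.
\end{equation}
The group $A$ acts on $K$ by homeomorphisms. Since $K$ is torsion-free, two elements of $A$ that agree at two distinct points are equal. The units of $R$ are the numbers $\pm m/m'$ with $m,m'\in M$, and $mX$ has index $m$ in $X$. Therefore $x\mapsto ax+b$ multiplies Haar measure on $K$ by $1/|a|$, where $|a|$ is the usual absolute value.

Let $g\in\RCWA_P(\Z)$. For a suitable $m\in M$ and each $r\in[m]$, there are $r'\in\Z$ and $m'\in\pm M$ such that
\begin{equation}
\label{piece}
(r+km)^g=r'+km'\quad\mbox{for all}~k\in\Z.
\end{equation}
The sets $r'+m'\Z$ partition $\Z$, so their closures partition $X$. Letting $k$ run through $X$ in Eq.~(\ref{piece}), we extend $g$ to a homeomorphism of $X$ that agrees near each point with an element of $A$. Conversely, by compactness and Eq.~(\ref{integers}), every such homeomorphism restricts to an element of $\RCWA_P(\Z)$. We identify $g$ with its extension.

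\smallskip
For $m\in M$ and $r\in[m]$, define maps $\sigma_{m,r}$ and $\beta$ from $X$ to $X$ by
\begin{equation*}
x^{\sigma_{m,r}}=mx+r\quad\mbox{and}\quad x^{\beta}=x+1.
\end{equation*}
Thus $\sigma_{m,r}$ shifts the base $m$ digits of $x$ by one place and appends the digit $r$. The rule for carrying is the identity
\begin{equation}
\label{carry}
\sigma_{m,m-1}\,\beta=\beta\,\sigma_{m,0}.
\end{equation}
The \emph{canonical map} from the class $r(m)$ to the class $r'(m')$ is $r+km\mapsto r'+km'$. A composite of canonical maps is canonical, and so is the restriction of a canonical map to a smaller class. For disjoint classes $C$ and $D$, the class transposition $\tau_{C,D}$ acts on $C$ and on $D$ by canonical maps.

\begin{lem}
\label{local}
Each map $\sigma_{m,r}$ agrees with an element of $\CT_P(\Z)$ near every point of $X$. The map $\beta$ agrees with an element of $\CT_P(\Z)$ near every point of $X\setminus\{-1\}$.
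\end{lem}
\begin{proof}
Let $C$ be a class modulo $4$. Then $\sigma_{m,r}$ maps $C$ canonically onto a class $C'$ modulo $4m$. Some class $D$ modulo $4$ is disjoint from $C\cup C'$, and $\sigma_{m,r}$ agrees on $C$ with $\tau_{C,D}\tau_{D,C'}$.

If $x\ne-1$, then $x\not\equiv-1\pmod m$ for some $m\in M$. So $x\in r+mX$ with $0\le r\le m-2$, and $\beta$ agrees on this class with $\tau_{r(m),(r+1)(m)}$.
\end{proof}

Consider a faithful action of a group $G$ by homeomorphisms on a locally compact Hausdorff space without isolated points. For an open set $U$, let $G_U$ be the subgroup fixing every point outside $U$. The action is a \emph{Rubin action} if, for every open set $U$ and every $x\in U$, the closure of the orbit $x^{G_U}$ contains a neighbourhood of $x$. Rubin's theorem \cite{Rubin} (see \cite{BEM} for this formulation and a short proof) states that if a group has Rubin actions on two spaces, then there is an equivariant homeomorphism between them.

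\begin{lem}
\label{spatial}
In the setting of Theorem \ref{rigid}, there is a homeomorphism $h\colon X_P\to X_Q$ such that $g^{\varphi}=h^{-1}gh$ for all $g\in G$.
\end{lem}
\begin{proof}
Let $U\subseteq X_P$ be open, let $x\in U$, and choose a class $C$ with $x\in C\subseteq U$. Suppose that $D\subseteq C$ is a class not containing $x$. There is a class $D'\subseteq C$ that contains $x$ and is disjoint from $D$, and $\tau_{D',D}\in G_U$ moves $x$ into $D$. Hence the closure of $x^{G_U}$ contains $C$, and the action of $G$ on $X_P$ is a Rubin action. The same holds for $H$ on $X_Q$. Now apply Rubin's theorem.
\end{proof}

\section{Proof of Theorem \ref{rigid}}

Let $h\colon X_P\to X_Q$ be as in Lemma \ref{spatial}, and keep the abbreviations $X=X_P$ and $M=M_P$. We first show that $h^{-1}\beta h$ is locally affine, even though $\beta$ need not lie in $G$. The formula for $h$ is then read off from the orbits of $\beta$.

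\smallskip
Let $f$ be a continuous map from $X$ to $X$. We call $f$ \emph{admissible at} $x$ if there is an element $c(f,x)\in A_Q$ such that
\begin{equation*}
(y^f)^h=(y^h)^{c(f,x)}\quad\mbox{for all $y$ in a neighbourhood of $x$.}
\end{equation*}
Such an element is unique, as $X_Q$ has no isolated points. The set of points at which $f$ is admissible is open, and $c(f,x)$ is a locally constant function of $x$ on this set. If $f$ is admissible at $x$ and $f'$ is admissible at $x^f$, then $ff'$ is admissible at $x$ and
\begin{equation}
\label{chain}
c(ff',x)=c(f,x)\,c(f',x^f).
\end{equation}

Every $g\in G$ is admissible everywhere, because $h^{-1}gh\in\RCWA_Q(\Z)$. By Lemma \ref{local}, the maps $\sigma_{m,r}$ are admissible everywhere, and $\beta$ is admissible at every $x\ne-1$. Put
\begin{equation*}
E(x)=c(\beta,x)\quad\mbox{for}~x\in X\setminus\{-1\}.
\end{equation*}
The following lemma controls $E$ near the missing point.

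\begin{lem}
\label{descent}
For every $p\in P\cup\{2\}$ there is $t\in M$ such that $E(x)=E(y)$ whenever $x_p=y_p\ne-1$ and $x\equiv y\pmod t$.
\end{lem}
\begin{proof}
The functions
\begin{equation*}
\lambda(x)=c(\sigma_{p,p-1},x)\quad\mbox{and}\quad\mu(x)=c(\sigma_{p,0},x+1)
\end{equation*}
are locally constant on the whole of $X$. If $x\ne-1$, then $px+p-1\ne-1$, and Eq.~(\ref{carry}) and (\ref{chain}) give
\begin{equation}
\label{recursion}
E(px+p-1)=\lambda(x)^{-1}E(x)\,\mu(x).
\end{equation}
The set $Y=\{x\in X\mid x\not\equiv-1\pmod p\}$ is compact and open, and it does not contain $-1$. So there is $n\in M$ such that $\lambda$, $\mu$ and the restriction of $E$ to $Y$ depend only on residues modulo $n$. Write $n=p^st$ with $p\nmid t$. We show that this $t$ has the required property. Note that
\begin{equation}
\label{crt}
x_p=y_p~\mbox{and}~x\equiv y\pmod t\quad\mbox{imply}\quad x\equiv y\pmod n.
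\end{equation}

For $x\in X$ with $x_p\ne-1$, write $x_p=\sum_{i\ge0}\xi_ip^i$ with $\xi_i\in[p]$. Not all the digits $\xi_i$ equal $p-1$, so we may define
\begin{equation*}
T(x)=\min\{i\mid \xi_i\ne p-1\},
\end{equation*}
the number of maximal digits at the end of $x_p$. Suppose that $x_p=y_p\ne-1$ and $x\equiv y\pmod t$. Then $T(x)=T(y)$, and we argue by induction on this number.

\smallskip
If $T(x)=0$, then $x,y\in Y$. Hence $E(x)=E(y)$ by (\ref{crt}) and the choice of $n$.

\smallskip
Let $T(x)\ge1$. Then $x\equiv y\equiv p-1\pmod p$, so
\begin{equation*}
x=px'+p-1\quad\mbox{and}\quad y=py'+p-1
\end{equation*}
for some $x',y'\in X$. We have $x'_p=y'_p\ne-1$ and $T(x')=T(x)-1$. Moreover $x'\equiv y'\pmod t$, since $p$ is invertible modulo $t$. The induction hypothesis gives $E(x')=E(y')$, and (\ref{crt}) gives $\lambda(x')=\lambda(y')$ and $\mu(x')=\mu(y')$. By Eq.~(\ref{recursion}), we conclude that $E(x)=E(y)$.
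\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The argument has three steps.

\medskip
\textsf{Step 1.} The map $\beta$ is admissible at $-1$.

\smallskip
Since $P\ne\emptyset$, we may choose an odd prime $p\in P$. Let $t_2$ and $t_p$ be the integers given by Lemma \ref{descent} for the primes $2$ and $p$. Put
\begin{equation*}
B=-1+t_2t_pX\quad\mbox{and}\quad B'=\{x\in B\mid x_2\ne-1,\ x_p\ne-1\}.
\end{equation*}
The neighbourhood $B$ of $-1$ is the direct product of the sets $-1+t_2t_p\Z_q$ over $q\in P\cup\{2\}$, and $B'$ is dense in $B$.

Let $x,y\in B'$. Define $z\in B$ by $z_2=x_2$ and $z_q=y_q$ for all $q\in P$. The points $x$, $y$ and $z$ are congruent to each other modulo $t_2$ and modulo $t_p$. As $z_2=x_2\ne-1$, Lemma \ref{descent} for the prime $2$ gives $E(z)=E(x)$. As $z_p=y_p\ne-1$, the same lemma for the prime $p$ gives $E(z)=E(y)$. Thus $E$ takes a single value $e\in A_Q$ on $B'$, and
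\begin{equation*}
(x+1)^h=(x^h)^e\quad\mbox{for all}~x\in B'.
\end{equation*}
Both sides are continuous in $x$, so the equality holds on $B$. Hence $\beta$ is admissible at $-1$.

\medskip
\textsf{Step 2.} We have $P=Q$, and there are $m\in M$ and nonzero integers $d_0,\ldots,d_{m-1}$ such that
\begin{equation}
\label{affine}
(r+mx)^h=r^h+d_rx\quad\mbox{for all}~r\in[m]~\mbox{and}~x\in X.
\end{equation}

\smallskip
By Step 1, $E(x)=c(\beta,x)$ is now defined and locally constant on all of $X$, and
\begin{equation}
\label{plusone}
(x+1)^h=(x^h)^{E(x)}\quad\mbox{for all}~x\in X.
\end{equation}
Choose $m\in M$ such that $E$ is constant on every class modulo $m$. Fix $r\in[m]$ and put
\begin{equation*}
e_r=E(r)E(r+1)\cdots E(r+m-1)\in A_Q.
\end{equation*}
Applying Eq.~(\ref{plusone}) $m$ times, we obtain
\begin{equation*}
(x+m)^h=(x^h)^{e_r}\quad\mbox{for all}~x\in r+mX.
\end{equation*}
So $e_r$ maps the nonempty compact open set $(r+mX)^h$ onto itself. This set has finite positive Haar measure in $K_Q$, and therefore the slope of $e_r$ is $\pm1$. If the slope were $-1$, then $e_r^2=1$ and $(r+2m)^h=r^h$, contrary to the injectivity of $h$. Thus $e_r$ is the translation by some $d_r\in R_Q$. Since $d_r=(r+m)^h-r^h$ is a nonzero element of $X_Q$, Eq.~(\ref{integers}) shows that $d_r$ is a nonzero integer. It follows that
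\begin{equation*}
(r+km)^h=r^h+kd_r\quad\mbox{for all}~k\in\Z.
\end{equation*}

The map $x\mapsto(r+mx)^h-r^h$ is a continuous injection from $X_P$ to $X_Q$ that sends each $k\in\Z$ to $kd_r$. By compactness and the density of $\Z$, it is a homeomorphism onto $d_rX_Q$. Multiplication by $d_r$ is a homeomorphism from $X_Q$ onto the same set. Hence there is a homeomorphism $\theta\colon X_P\to X_Q$ that fixes every integer and satisfies
\begin{equation*}
(r+mx)^h=r^h+d_rx^{\theta}\quad\mbox{for all}~x\in X_P.
\end{equation*}
For an odd prime $q$, the set $q\Z$ is dense in $X_P$ if and only if $q\notin P$, and likewise for $Q$. So the existence of $\theta$ forces $P=Q$. Then $\theta$ is the identity by continuity, and Eq.~(\ref{affine}) follows.

\medskip
\textsf{Step 3.} The homeomorphism $h$ belongs to $\RCWA_P(\Z)$.

\smallskip
Put $w=0^h$, and let $c(\sigma_{2,0},0)$ be the map $z\mapsto az+b$, where $a,b\in R$. By Eq.~(\ref{affine}) with $r=0$,
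\begin{equation*}
w+2d_0x=(2mx)^h=a\,(mx)^h+b=a(w+d_0x)+b
\end{equation*}
for all $x$ near $0$. Taking $x=0$ gives $w=aw+b$, and then taking $x\ne0$ gives $a=2$. Thus $w=-b\in X\cap R=\Z$. Every element of $A$ maps $R$ onto $R$. Starting from $0^h=w$ and using Eq.~(\ref{plusone}) in both directions, we get $k^h\in X\cap R=\Z$ for all $k\in\Z$.

Since $Q=P\ne\emptyset$, everything proved so far applies equally to $\varphi^{-1}$ and $h^{-1}$. Hence $\Z^h=\Z$. By Eq.~(\ref{affine}), for each $r\in[m]$ we now have
\begin{equation*}
r^h+(d_rX\cap\Z)=(r+mX)^h\cap\Z=(r+m\Z)^h=r^h+d_r\Z.
\end{equation*}
On the other hand, $d_rX\cap\Z=d'\Z$, where $d'$ is the largest divisor of $d_r$ lying in $M$, because primes outside $P\cup\{2\}$ are units of $X$. Therefore $|d_r|=d'\in M$. So $h$ agrees on $r(m)$ with the element $x\mapsto(d_r/m)(x-r)+r^h$ of $A$, and $h\in\RCWA_P(\Z)$.

\medskip
It remains to check uniqueness. Suppose that $u\in\RCWA_P(\Z)$ centralizes $\CT_P(\Z)$. Each class $r(n)$ is the set of integers moved by $\tau_{r(2n),(r+n)(2n)}$, so it is invariant under $u$. Thus $k^u\equiv k\pmod n$ for all $k\in\Z$ and $n\in M$, and $u=1$. Hence $h$ is determined by $\varphi$.
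\end{proof}

\section{Proof of Theorem \ref{classification}}

By a \emph{cut} we mean a sequence $\cC=(C_1,\ldots,C_\ell)$ of $\ell\ge2$ classes that partition $\Z$. If $\cC$ and $\cD=(D_1,\ldots,D_\ell)$ are cuts of the same length, let $\pi(\cC,\cD)$ be the permutation of $\Z$ that maps each $C_i$ canonically onto $D_i$.

\begin{lem}
\label{cuts}
For any two cuts $\cC$ and $\cD$ of the same length, $\pi(\cC,\cD)\in\CT_P(\Z)$.
\end{lem}
\begin{proof}
Call $\cC$ and $\cD$ \emph{equivalent} if they have the same length and $\pi(\cC,\cD)\in\CT_P(\Z)$. This is an equivalence relation, since $\pi(\cC,\cD)\pi(\cD,\mathcal{E})=\pi(\cC,\mathcal{E})$. Write $\overline{\cC}$ for the equivalence class of $\cC$. If $\cD$ is obtained from $\cC$ by exchanging $C_i$ and $C_j$, then $\pi(\cC,\cD)=\tau_{C_i,C_j}$. So reordering the terms of $\cC$ does not change $\overline{\cC}$.

For $k\in M$, to \emph{split} a term $r(m)$ \emph{into $k$ parts} is to replace it by the classes $(r+jm)(km)$ for $j=0,1,\ldots,k-1$. If the first terms of $\cC$ and $\cD$ are both split into $k$ parts, then $\pi(\cC,\cD)$ is unchanged. Hence splitting the first term induces a well-defined injective map $s_k$ on the set of equivalence classes of cuts. By reordering, we see that splitting any other term into $k$ parts also changes $\overline{\cC}$ to $\overline{\cC}^{\,s_k}$. Every cut has at least two terms, and two different terms can be split in either order. So the maps $s_k$ commute with each other.

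A term can be split into $2k$ parts in two ways: into $2$ parts and then each of these into $k$ parts, or into $k$ parts and then each of these into $2$ parts. The two resulting lists contain the same classes and differ by a perfect shuffle. Therefore $s_2s_k^2=s_ks_2^k$. Cancelling the injective map $s_2s_k$ yields
\begin{equation}
\label{split}
s_k=s_2^{k-1}\quad\mbox{for all}~k\in M.
\end{equation}

Now let $\cC$ and $\cD$ have length $\ell$, and let $n\in M$ be a common multiple of all their moduli. Let $m_i$ be the modulus of $C_i$. Splitting each $C_i$ into $n/m_i$ parts produces a reordering of the cut $\mathcal{U}=(0(n),1(n),\ldots,(n-1)(n))$. Since $\sum_{i=1}^{\ell}(n/m_i-1)=n-\ell$, Eq.~(\ref{split}) shows that $s_2^{n-\ell}$ maps $\overline{\cC}$ to $\overline{\mathcal{U}}$. For the same reason it maps $\overline{\cD}$ to $\overline{\mathcal{U}}$. As $s_2$ is injective, $\overline{\cC}=\overline{\cD}$.
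\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
(1) For $r\in[m]$, the integer $r+km$ is nonnegative if and only if $k\ge0$. So every class transposition stabilizes $\N$. Conversely, let $g\in\RCWA_P(\Z)$ stabilize $\N$, and write $g$ as in Eq.~(\ref{piece}) with $m\ge2$. Taking $k=0$ and $k=-1$ there gives $r'\ge0$ and $r'-m'<0$. Thus $m'\in M$ and $r'\in[m']$, and $g$ maps $r(m)$ canonically onto $r'(m')$. Hence $g=\pi(\cC,\cD)$ for two cuts of length $m$, and $g\in\CT_P(\Z)$ by Lemma \ref{cuts}.

\smallskip
(2) If $P\ne Q$, then one of the two sets is nonempty, say $P$. Theorem \ref{rigid} shows that there is no isomorphism from $\CT_P(\Z)$ to $\CT_Q(\Z)$. The converse is trivial.

\smallskip
(3) By Theorem \ref{rigid} with $G=H=\CT_P(\Z)$, conjugation identifies $\Aut(\CT_P(\Z))$ with the normalizer $L$ of $\CT_P(\Z)$ in $\RCWA_P(\Z)$. The involution $\iota$ interchanges $\N$ and $\Z\setminus\N$. By (1), it lies in $L$ but not in $\CT_P(\Z)$.

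Distinct $a,b\in\N$ are interchanged by $\tau_{a(m),b(m)}$, where $m$ is any power of $2$ exceeding $a$ and $b$. So $\N$ is an orbit of $\CT_P(\Z)$, and conjugating by $\iota$ shows that $\Z\setminus\N$ is the only other orbit on $\Z$. Any $h\in L$ permutes these two orbits. Hence $h$ or $h\iota$ stabilizes $\N$, and so belongs to $\CT_P(\Z)$ by (1). This proves that $L=\CT_P(\Z)\rtimes\langle\iota\rangle$, and that $\Out(\CT_P(\Z))\cong L/\CT_P(\Z)$ has order $2$.

\smallskip
(4) Apply Theorem \ref{rigid} with $G=H=\RCWA_P(\Z)$.
\end{proof}

\end{document}
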